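\documentclass[10pt,reqno]{article}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[mathscr]{euscript}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{Large}
\centerline{On the number of locally optimal lattice coverings by balls}
\end{Large}
\vskip+1cm

\begin{small}
{\bf Abstract:}
We show that the density of lattice coverings of $n$-dimensional space by equal balls has at least $\exp(n^{3/2-o(1)})$ pairwise non-equivalent local minima.
\end{small}

\vskip+0.5cm
{\bf 1. Introduction.}
\vskip+0.3cm

Let $L$ be a lattice in $n$-dimensional Euclidean space and let $Q$ be a positive definite quadratic form on this space. The {\it inhomogeneous minimum}
$$
\mu(L,Q)=\max_{\bf x}\,\min_{{\bf z}\in L} Q({\bf x}-{\bf z})
$$
is the least $\mu$ for which the ellipsoids $Q({\bf x}-{\bf z})\le\mu$, ${\bf z}\in L$, cover the space. A linear change of variables turns them into equal balls. The density of the covering is
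$$
\Theta(L,Q)=\frac{\omega_n}{{\rm covol}\,L}\, f_L(Q)^{n/2},\qquad
f_L(Q)=\frac{\mu(L,Q)}{(\det Q)^{1/n}},
$$
where $\omega_n$ is the volume of the unit ball. A pair $(L,Q)$ is called {\it locally optimal} if $Q$ is a point of local minimum of $f_L$ among all positive definite forms. Two pairs $(L,Q)$ and $(L',Q')$ are {\it equivalent} if some linear map takes $L$ onto $L'$ and transforms $Q$ into a multiple of $Q'$.

\vskip+0.3cm
Denote by $T_n$ the number of equivalence classes of locally optimal pairs in dimension $n$. Barnes and Dickson \cite{BD} deduced from Voronoï's theory of $L$-types \cite{V} that $T_n$ is finite. One has
$$
T_1=T_2=T_3=1,\qquad T_4=3,\qquad T_5>200;
$$
see \cite{SV1} for these computations and their history.

\vskip+0.3cm
Few examples are known in high dimensions. Bleicher \cite{Bl} and Gameckii \cite{G} proved that the lattice ${\bf A}_n^*$ is locally optimal for every $n$. Barnes and Trenerry \cite{BT} found another series in odd dimensions, and Schürmann and Vallentin \cite{SV2} proved the local optimality of the Leech lattice. We are not aware of any earlier lower bound for $T_n$ which tends to infinity.

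The corresponding question for packings is much better understood. Bacher \cite{B} constructed $\exp(n^{1-\varepsilon})$ perfect forms. The upper bound of van Woerden \cite{W} and the lower bound of Moshchevitin \cite{M} show that the logarithm of the number of locally densest lattice packings has order $n^2\log n$.

\vskip+0.3cm
Here we prove that the number of locally optimal coverings also grows faster than exponentially.

\vskip+0.3cm
{\bf Theorem 1.} {\it For all sufficiently large $n$,
$$
T_n\ge \exp\left(\frac{n^{3/2}}{(\log n)^{22}}\right).
$$}

We do not determine the exact order of $\log T_n$. The Remark at the end of the paper shows that it is at most polynomial, so that $\log\log T_n$ has order $\log n$.

\vskip+0.3cm
Our examples are small deformations of sublattices of ${\bf A}_n^*$. A sublattice $L$ satisfies $f_L\ge f_{{\bf A}_n^*}$ everywhere. In Section 4 we bound $f_{{\bf A}_n^*}$ from below on the boundary of a certain neighbourhood of its local minimum. This neighbourhood has to reach far outside the $L$-type domain of ${\bf A}_n^*$. In Section 5 we show that for very many $L$ the function $f_L$ takes a smaller value inside the neighbourhood, and so has a local minimum there.

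Moshchevitin \cite{M} obtains many local optima from a single one by passing to lattices which contain ${\bf A}_n$ with large index, and controls the coincidences among them by the isometry group of ${\bf A}_n$. We use this technique in dual form in Section 3.

\vskip+0.3cm
{\bf 2. Lattice ${\bf A}_n^*$.}
\vskip+0.3cm

From now on $n$ is sufficiently large, and $c,C$ are positive absolute constants which may change from line to line. We put
$$
N=n+1,\qquad \ell=\log N,\qquad \eta=\ell^{-20},\qquad \gamma=\ell^{-21}.
$$
We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the Frobenius norm of a matrix.

Let ${\bf 1}=(1,\dots,1)\in\mathbb{R}^N$. We identify $\mathbb{R}^N/\mathbb{R}{\bf 1}$ with the hyperplane $\mathcal{H}={\bf 1}^\perp$. The lattice $\Lambda={\bf A}_n^*$ is the image of $\mathbb{Z}^N$ in this space. A quadratic form $Q$ on $\mathcal H$ is identified with a symmetric $N\times N$ matrix satisfying $Q{\bf 1}={\bf 0}$, and $\det Q$ means the determinant on $\mathcal{H}$. We need the following facts.

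\vskip+0.3cm
\noindent
({\bf i}) The dual of $\Lambda$ is ${\bf A}_n=\mathbb{Z}^N\cap\mathcal{H}$. Its shortest non-zero vectors, the {\it roots}, have squared length $2$. All its other non-zero vectors have squared length at least $4$. The group of isometries of ${\bf A}_n$ has order $2\cdot N!$ (see \cite{CS}, Ch.~4, Section 6).

\vskip+0.3cm
\noindent
({\bf ii}) Every form can be written in terms of its Selling parameters $p_{ij}=-Q_{ij}$ as
$$
Q({\bf x})=\sum_{i<j}p_{ij}(x_i-x_j)^2 .
$$
The Euclidean form $Q_0$ has $p_{ij}=1/N$. Let $\mathcal{S}$ be the space of symmetric $N\times N$ matrices with zero diagonal and zero row sums. If ${\rm tr}\,Q=n$, then the formulas
\begin{equation}\label{dec}
d_i=\frac{NQ_{ii}-n}{N-2},\qquad
p_{ij}=\frac{1+d_i+d_j}{N}-s_{ij}\quad(i\ne j)
\end{equation}
define a vector ${\bf d}$ with $\sum d_i=0$ and a matrix $s\in\mathcal{S}$. It follows directly from (\ref{dec}) that
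\begin{equation}\label{norms}
\max(|{\bf d}|,\|s\|)\le 2\|Q-Q_0\|,\qquad \|Q-Q_0\|\le 2|{\bf d}|+\|s\|.
\end{equation}
Hence
$$
\mathcal{U}=\{Q:\ {\rm tr}\,Q=n,\ \ \|s\|+|{\bf d}|^2\le\eta\}
$$
is a compact neighbourhood of $Q_0$ in the space of forms of trace $n$. All eigenvalues on $\mathcal H$ of the forms from $\mathcal{U}$ are $1+o(1)$.

\vskip+0.3cm
\noindent
({\bf iii}) Let $\pi$ be a permutation of $\{1,\dots,N\}$. We call $\pi(i)$ the {\it position} of the index $i$. For $0\le k\le n$ let ${\bf w}_k$ be the indicator vector of $\{i:\pi(i)\le k\}$. These points are the vertices of a Delaunay simplex of $(\Lambda,Q_0)$. For $Q\in\mathcal U$ the function
\begin{equation}\label{h}
h({\bf z})=\sum_{\pi(i)<\pi(j)}p_{ij}(z_i-z_j)(z_i-z_j-1)
\end{equation}
has quadratic part $Q$ and vanishes at all ${\bf w}_k$. So $h({\bf z})=Q({\bf z}-{\bf x}_0)-R$ for some ${\bf x}_0$ and $R$. If $\overline{\bf w}$ is the mean of the ${\bf w}_k$, then
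$$
R=\frac1N\sum_k Q({\bf w}_k-{\bf x}_0)\ge\frac1N\sum_k Q({\bf w}_k-\overline{\bf w})
=\sum_{i<j}p_{ij}\,G(|\pi(i)-\pi(j)|),
$$
where $G(x)=x(N-x)/N^2$. For every $i$ the sum of $G(|\pi(i)-\pi(j)|)$ over $j\neq i$ equals $(N^2-1)/(6N)$. Therefore the terms containing ${\bf d}$ cancel. Taking ${\bf x}={\bf x}_0$ in the definition of $\mu$, we get
\begin{equation}\label{low}
\mu(\Lambda,Q)\ge\mu_0+X+\min_{{\bf z}\in\mathbb{Z}^N}h({\bf z}),
\end{equation}
where
$$
\mu_0=\frac{N^2-1}{12N},\qquad X=-\sum_{i<j}s_{ij}\,G(|\pi(i)-\pi(j)|).
$$

\vskip+0.3cm
{\bf 3. Sublattices and binary codes.}
\vskip+0.3cm

Put
\begin{equation}\label{par}
r=\left\lfloor\gamma\sqrt{N/\ell}\right\rfloor,\qquad g=\left\lfloor\frac{N}{2r}\right\rfloor,\qquad q=\lceil 3\log_2N\rceil .
\end{equation}
Fix a partition of $\{1,\dots,N\}$ into sets $I_0,I_1,\dots,I_r$ of sizes $g_0,g_1,\dots,g_r$, where $g_1=\dots=g_r=g$. Then $g_0\ge N/2$. Let ${\bf e}_1,\dots,{\bf e}_r$ be the standard basis of $\mathbb{F}_2^r$. Denote by $\mathscr{W}$ the set of sequences ${\bf a}=(a_1,\dots,a_N)$ of elements of $\mathbb{F}_2^r$ such that
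$$
a_1+\dots+a_N=0\qquad\text{and}\qquad a_i={\bf e}_j\ \text{ for } i\in I_j,\ 1\le j\le r .
$$
Thus $|\mathscr{W}|=2^{r(g_0-1)}$. For ${\bf a}\in\mathscr{W}$ the map ${\bf z}\mapsto\sum z_ia_i$ is a well-defined homomorphism of $\Lambda$ onto $\mathbb{F}_2^r$. Its kernel $L_{\bf a}$ is a sublattice of index $2^r$.

Let $\mathscr{W}_1$ consist of those ${\bf a}\in\mathscr{W}$ for which the elements $a_i$ with any $2r$ distinct indices from $I_0$ span a subspace of codimension less than $q$.

\vskip+0.3cm
{\bf Lemma 1.} {\it One has $|\mathscr{W}_1|\ge|\mathscr{W}|/2$.}
\vskip+0.3cm

Proof. Choose ${\bf a}\in\mathscr{W}$ uniformly. Since $2r<g_0$, any $2r$ of the elements $a_i$, $i\in I_0$, are independent and uniformly distributed. There are at most $2^{qr}$ subspaces of codimension $q$. So the probability that ${\bf a}\notin\mathscr{W}_1$ is at most $N^{2r}2^{qr}2^{-2qr}\le N^{-r}$.$\Box$

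\vskip+0.3cm
{\bf Lemma 2.} {\it Let ${\bf a}\in\mathscr{W}$ and $Q\in\mathcal{U}$. There are at most $2\cdot N!$ sequences ${\bf b}\in\mathscr{W}$ such that $(L_{\bf b},Q')$ is equivalent to $(L_{\bf a},Q)$ for some $Q'\in\mathcal{U}$.}
\vskip+0.3cm

Proof. Let ${\bf y}\in L_{\bf a}^*\setminus{\bf A}_n$. The character ${\bf z}\mapsto({\bf y},{\bf z})\bmod 1$ of the group $\Lambda/L_{\bf a}=\mathbb{F}_2^r$ is non-trivial, so it takes the value $1/2$ at some ${\bf e}_j$. Hence $y_i\in\mathbb{Z}+\frac12$ for all $i\in I_j$, and $|{\bf y}|^2\ge g/4\ge4$.

By ({\bf i}) and ({\bf ii}), the roots are therefore exactly those non-zero vectors of $L_{\bf a}^*$ at which the form dual to $Q$ is less than $3/2$ times its minimum. The same holds for $(L_{\bf b},Q')$. If a linear map $A$ of $\mathcal H$ gives the equivalence, then $A^\top$ permutes the roots. The sum of ${\bf y}{\bf y}^\top$ over all roots is a scalar operator on $\mathcal{H}$, so $A$ is orthogonal. Thus $A$ is an isometry of ${\bf A}_n$, and there are at most $2\cdot N!$ possibilities for $L_{\bf b}=AL_{\bf a}$.

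Finally, $L_{\bf b}$ determines ${\bf b}$ up to an automorphism of $\mathbb{F}_2^r$. This automorphism is fixed by the conditions $b_i={\bf e}_j$ for $i\in I_j$.$\Box$

\vskip+0.3cm
{\bf 4. Quadratic forms close to $Q_0$.}
\vskip+0.3cm

Fix $Q\in\mathcal{U}$ with $\sigma=\|s\|>0$, and choose $\pi$ uniformly at random. We estimate the last two terms in (\ref{low}). Some of the $p_{ij}$ may be negative, so $h$ may take negative values at lattice points. All estimates below are uniform in $Q$.

\vskip+0.3cm
{\bf Lemma 3.} {\it With probability at least $c$ one has $X\ge c\sigma$.}
\vskip+0.3cm

Proof. Define the random matrix $t\in\mathcal{S}$ by $t_{\pi(i)\pi(j)}=s_{ij}$. The space $\mathcal{S}$ is the irreducible representation of the symmetric group which corresponds to the partition $(N-2,2)$. Its dimension is $D=N(N-3)/2$. By Schur's lemma,
\begin{equation}\label{schur}
{\bf E}\,\langle t,B\rangle^2=\sigma^2\|B'\|^2/D
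\end{equation}
for every matrix $B$, where $B'$ is the orthogonal projection of $B$ to $\mathcal{S}$. Since ${\bf E}\,t=0$ and $0\le G\le1/4$, we have ${\bf E}X=0$ and ${\bf E}X^2\le\sigma^2$.

We claim that ${\bf E}|X|\ge c\sigma$. Let $M=\lfloor N/2\rfloor$ and take independent uniform signs $\zeta_1,\dots,\zeta_M$. Modify $\pi$ by exchanging the positions $k$ and $k+M$ whenever $\zeta_k=-1$. The new permutation is again uniform. For fixed $\pi$, the new value of $X$ is a multilinear polynomial of degree at most two in the signs. For $k<l$ and $x=l-k$ the coefficient of $\zeta_k\zeta_l$ is
$$
-\frac{2G(x)-G(M+x)-G(M-x)}{4}\,\Delta_{kl}=\frac{M(N-M)-xN}{2N^2}\,\Delta_{kl},
$$
where
$$
\Delta_{kl}=t_{kl}-t_{k,l+M}-t_{k+M,l}+t_{k+M,l+M}.
$$
If $x\le N/8$, this coefficient is at least $|\Delta_{kl}|/20$ in absolute value.

Let $Y$ be the sum of $\Delta_{kl}^2$ over all $k<l\le M$ with $l-k\le N/8$. Bonami's inequality \cite{Bo} states that $\|P\|_4\le3\|P\|_2$ for a polynomial $P$ of degree at most two in independent uniform signs. By Hölder's inequality it gives $\|P\|_1\ge\|P\|_2/9$. Hence ${\bf E}|X|\ge c\,{\bf E}\sqrt{Y}$.

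Different $\Delta_{kl}$ involve different entries of $t$, so always $Y\le2\sigma^2$. By (\ref{schur}) we have ${\bf E}\Delta_{kl}^2=2\sigma^2/D$, so ${\bf E}Y\ge c\sigma^2$. Therefore ${\bf E}\sqrt Y\ge {\bf E}Y/(\sqrt2\sigma)\ge c\sigma$, and the claim follows.

Now ${\bf E}\max(X,0)={\bf E}|X|/2\ge c\sigma$ and ${\bf E}X^2\le\sigma^2$. It remains to apply the Paley--Zygmund inequality to $\max(X,0)$.$\Box$

\vskip+0.3cm
For $0\le k\le n$ let $\pi_k(i)\in\{1,\dots,N\}$ be congruent to $\pi(i)-k$ modulo $N$, and put
$$
\delta_{k,i}=1-\frac{|N+1-2\pi_k(i)|}{N}.
$$
On the circle $\mathbb{R}/N\mathbb{Z}$, the number $N\delta_{k,i}/2$ is the distance from $\pi(i)$ to $k+\frac12$. So $\delta_{k,i}$ takes values of the form $(2u+1)/N\le1$ with integer $u\ge0$, each with probability at most $2/N$.

\vskip+0.3cm
{\bf Lemma 4.} {\it Let ${\bf v}\in\mathbb{R}^N$ be a fixed vector with $0\le v_i\le b$. With probability at least $1-N^{-2}$, for all $k$ and all $J\subset\{1,\dots,N\}$,
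$$
\sum_{i\in J}v_i\le2|{\bf v}|\Big(\sum_{i\in J}\delta_{k,i}\Big)^{1/2}+5\ell b.
$$}

Proof. We may assume that ${\bf v}\ne{\bf 0}$ and $J\neq\varnothing$. Then $\tau=\sum_{i\in J}\delta_{k,i}$ is one of the $N^2$ numbers $1/N,2/N,\dots,N$. Fix $k$ and such a number $\tau$. Put $\lambda=|{\bf v}|/\sqrt\tau$ and
$$
Z=\sum_{i=1}^N(v_i-\lambda\delta_{k,i})_+ .
$$
The midpoint rule for a convex function gives
$$
{\bf E}Z\le\sum_i\int_0^\infty(v_i-\lambda x)_+\,dx=\frac{|{\bf v}|^2}{2\lambda}.
$$
The variables $\delta_{k,1},\dots,\delta_{k,N}$ form a uniformly random rearrangement of a fixed list, so they are negatively associated \cite{JP}. In particular, the expectation of a product of non-negative decreasing functions of the individual variables is at most the product of the expectations. Each summand of $Z$ lies in $[0,b]$, whence ${\bf E}\exp(Z/b)\le\exp(2\,{\bf E}Z/b)$.

By Markov's inequality, $Z\le|{\bf v}|^2/\lambda+5\ell b$ outside an event of probability at most $N^{-5}$. Exclude these events for all $N^3$ pairs $(k,\tau)$. The assertion then follows from $\sum_{i\in J}v_i\le\lambda\tau+Z$.$\Box$

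\vskip+0.3cm
{\bf Lemma 5.} {\it With probability $1-O(1/\ell)$ one has $h({\bf z})\ge-C\sigma/\ell$ for all ${\bf z}\in\mathbb{Z}^N$.}
\vskip+0.3cm

Proof. Let $h_0$ and $h_s$ be the sums (\ref{h}) with $p_{ij}$ replaced by $1/N$ and by $s_{ij}$ respectively. The products $(z_i-z_j)(z_i-z_j-1)$ are non-negative for integer ${\bf z}$, and $|d_i|\le1/4$. So
\begin{equation}\label{half}
h({\bf z})\ge\tfrac12h_0({\bf z})-h_s({\bf z}).
\end{equation}
After subtracting an integer multiple of ${\bf 1}$ we may assume that $k=\sum z_i$ lies between $0$ and $n$. Put ${\bf y}={\bf z}-{\bf w}_k$, so that $\sum y_i=0$. The product attached to a pair of indices in (\ref{h}) does not change when $(\pi,{\bf z})$ is replaced by $(\pi_k,{\bf y})$. Therefore, writing $H=h_0({\bf z})$ and $\delta_i=\delta_{k,i}$, we have
$$
H=|{\bf y}|^2-\sum_i\frac{N+1-2\pi_k(i)}{N}\,y_i\ge\sum_i(y_i^2-|y_i|)+\sum_i\delta_i|y_i|.
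$$
It follows that
\begin{equation}\label{energy}
\sum_i\delta_iy_i^2\le H,\qquad\sum_i(|y_i|-1)_+^2\le H.
\end{equation}
Since the row sums of $s$ vanish,
\begin{equation}\label{hs}
h_s({\bf z})=2\sum_iy_iF_i-\sum_{i\ne j}s_{ij}y_iy_j,\qquad F_i=\sum_{j:\ \pi_k(j)<\pi_k(i)}s_{ij}.
\end{equation}
We bound the two sums separately. The exceptional events will not depend on ${\bf z}$. Let $\rho_i$ be the Euclidean norm of the $i$-th row of $s$, so that $\sum\rho_i^2=\sigma^2$.

\vskip+0.2cm
{\it The linear sum.} Going round the circle from $\pi(i)$ in a given direction, we meet the other $n$ indices in uniformly random order. For $K\subset\{1,\dots,n\}$ let $F(K)$ be the sum of $s_{ij}$ over the indices $j$ met at the steps from $K$. As $\sum_js_{ij}=0$, we have ${\bf E}F(K)^2\le|K|\rho_i^2/n$.

Every integer interval $(0,u]$ is a disjoint union of at most $2\ell$ dyadic intervals $(2^a(b-1),2^ab]$. So
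$$
\max_{1\le u\le n}\frac{F((0,u])^2}{u}\le2\ell\sum_{K\subset(0,n]\ \text{dyadic}}\frac{F(K)^2}{\max K}.
$$
The expectation of the right-hand side is at most $C\ell^3\rho_i^2/N$. Let $V_i$ be the larger of the left-hand sides for the two directions. By Markov's inequality, $N\sum V_i\le\ell^4\sigma^2$ with probability $1-O(1/\ell)$.

If $\delta_i=(2u+1)/N$, then $F_i=\pm F((0,u])$ for one of the two directions. Hence $F_i^2/\delta_i\le NV_i$. By (\ref{energy}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{lin}
\Big|\sum_iy_iF_i\Big|\le\ell^2\sigma\sqrt H.
\end{equation}

{\it The quadratic sum.} Call an index $i$ {\it light} if $\rho_i\le\sigma\ell^{-3}$, and {\it heavy} otherwise. If a vector ${\bf v}$ satisfies the conclusion of Lemma 4, then taking for $J$ the support of ${\bf y}$ and using both inequalities (\ref{energy}) we get
$$
\sum_iv_i|y_i|\le3|{\bf v}|\sqrt H+5\ell b.
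$$
We apply this to the $N$ rows of the matrix $(|s_{ij}|)$, and to the vector whose entries are $\rho_i$ at light indices and $0$ at heavy ones. With probability $1-O(1/N)$ we obtain
\begin{equation}\label{light}
\sum_{i\ \text{light}}|y_i|\sum_j|s_{ij}y_j|\le(3\sqrt H+5\ell)\sum_{i\ \text{light}}\rho_i|y_i|\le(3\sqrt H+5\ell)(3\sqrt H+5\ell^{-2})\,\sigma .
\end{equation}

There are at most $\ell^6$ heavy indices. So with probability $1-O(1/\ell)$ the positions of any two of them are at distance at least $N\ell^{-13}$ on the circle. If two heavy indices $i\neq j$ both lie in the support of ${\bf y}$, then $H\ge\delta_i+\delta_j\ge\ell^{-13}$. In that case
\begin{equation}\label{heavy}
\sum_{i\ne j\ \text{heavy}}|s_{ij}y_iy_j|\le\sigma\sum_{i\ \text{heavy}}y_i^2\le\sigma(2H+2\ell^6)\le4\sigma\ell^{19}H .
\end{equation}
Otherwise the left-hand side of (\ref{heavy}) is zero.

\vskip+0.2cm
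We substitute (\ref{lin}), (\ref{light}) and (\ref{heavy}) into (\ref{hs}). Since $\sigma\le\ell^{-20}$, this gives
$$
|h_s({\bf z})|\le C\sigma\left(\ell^{19}H+\ell^2\sqrt H+\ell^{-1}\right)\le\frac H2+C\sigma^2\ell^4+\frac{C\sigma}{\ell}\le\frac H2+\frac{C\sigma}{\ell}.
$$
Together with (\ref{half}) this proves the lemma.$\Box$

\vskip+0.3cm
{\bf Corollary.} {\it Every $Q$ on the boundary of $\mathcal{U}$ satisfies $f_\Lambda(Q)\ge\mu_0+c\eta$.}
\vskip+0.3cm

Proof. If $s\ne0$, then some permutation satisfies the conclusions of both Lemma 3 and Lemma 5, and (\ref{low}) gives $\mu(\Lambda,Q)\ge\mu_0+c\|s\|$. The same holds for $s=0$, because then $X=0$ and $h\ge0$ on $\mathbb{Z}^N$.

The eigenvalues $1+\lambda_i$ of $Q$ on $\mathcal H$ satisfy $\sum\lambda_i=0$ and $|\lambda_i|\le1/2$. By (\ref{norms}),
$$
\log\det Q\le-\frac14\sum\lambda_i^2\le-\frac{|{\bf d}|^2}{16}.
$$
As $\mu_0\ge n/12$, we conclude that
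$$
f_\Lambda(Q)\ge(\mu_0+c\|s\|)\left(1+\frac{|{\bf d}|^2}{16n}\right)\ge\mu_0+c\left(\|s\|+|{\bf d}|^2\right).\ \Box
$$

\vskip+0.3cm
{\bf 5. Bounds for the inhomogeneous minimum of a sublattice.}
\vskip+0.3cm

To find a point of $L_{\bf a}$ near a given point, we round its coordinates and then round a few of them the other way. This is cheap if the coordinates from every set $I_j$ are well spread modulo $1$. We use a form which is slightly smaller than $Q_0$ in $r+1$ directions, and which gains enough to pay for the correction when they are not.

Put
$$
\varepsilon_0=\gamma,\qquad\varepsilon_1=\dots=\varepsilon_r=\frac\gamma r,
$$
and define
$$
\widetilde Q({\bf v})=|{\bf v}|^2-\sum_{j=0}^r\frac{\varepsilon_j}{g_j}\Big(\sum_{i\in I_j}v_i\Big)^2,\qquad
Q_1({\bf x})=\min_{t\in\mathbb{R}}\widetilde Q({\bf x}-t{\bf 1}).
$$
Here $\widetilde Q$ is a positive definite form on $\mathbb{R}^N$ with determinant $\prod(1-\varepsilon_j)\ge1-2\gamma$, and $Q_1$ is a form on $\mathcal{H}$. The Schur complement formula gives
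\begin{equation}\label{det}
\det Q_1=\frac{N\det\widetilde Q}{\widetilde Q({\bf 1})}\ge1-2\gamma .
\end{equation}
Since $Q_1\le Q_0$, it follows that $\|Q_0-Q_1\|\le{\rm tr}\,(Q_0-Q_1)\le-\log\det Q_1\le3\gamma$. So the form $Q_2=nQ_1/{\rm tr}\,Q_1$ satisfies $\|Q_2-Q_0\|\le4\gamma$. By (\ref{norms}) we have $Q_2\in\mathcal{U}$.

\vskip+0.3cm
{\bf Lemma 6.} {\it If ${\bf a}\in\mathscr{W}_1$, then $f_{L_{\bf a}}(Q_2)\le\mu_0+C\gamma$.}
\vskip+0.3cm

Proof. The function $f_{L_{\bf a}}$ is invariant under scaling, and $N/12=\mu_0+1/(12N)$. In view of (\ref{det}) it is enough to prove that
\begin{equation}\label{goal}
\min_{{\bf z}\in L_{\bf a}}Q_1({\bf x}-{\bf z})\le\frac N{12}+C\gamma\qquad\text{for all }{\bf x}\in\mathbb{R}^N.
\end{equation}
By continuity we may assume that the points $\xi_i=x_i+\frac12$ of the circle $\mathbb{R}/\mathbb{Z}$ are distinct.

For real $t$ choose ${\bf z}(t)\in\mathbb{Z}^N$ such that ${\bf v}(t)={\bf x}-t{\bf 1}-{\bf z}(t)$ lies in $[-\frac12,\frac12)^N$. The function ${\bf v}(t)$ has period $1$, and
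\begin{equation}\label{mean}
\int_0^1|{\bf v}(t)|^2dt=\frac N{12}.
\end{equation}
The number $u_i(t)=\frac12-|v_i(t)|$ is the distance from $t$ to $\xi_i$ on the circle. Put $m_0=2r$ and $m_1=\dots=m_r=1$. Let $D_j(t)$ be the $m_j$-th smallest of the numbers $u_i(t)$, $i\in I_j$, and let $S_j(t)=\sum_{i\in I_j}v_i(t)$. We claim that
\begin{equation}\label{gap}
g_j^2\int_0^1D_j^2\,dt\le24\left(\int_0^1S_j^2\,dt+m_j^2\right).
\end{equation}
Indeed, cut the circle into half-open arcs, each containing at least $m_j$ and fewer than $2m_j$ of the points $\xi_i$, $i\in I_j$. On such an arc $K$ we have $D_j\le|K|$. Also, $S_j(t)+g_jt$ is a monotone step function on $K$ with fewer than $2m_j$ unit jumps, so it differs from some constant by at most $m_j$. Hence
$$
\int_K(|S_j|+m_j)^2dt\ge\frac{g_j^2|K|^3}{12}\ge\frac{g_j^2}{12}\int_KD_j^2\,dt ,
$$
and summation over the arcs gives (\ref{gap}).

\vskip+0.2cm
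Now fix $t$. To {\it flip} an index $i$ means to change $z_i(t)$ by $\pm1$ so that $|v_i|$ becomes $1-|v_i|$. A flip increases $|{\bf v}|^2$ by $2u_i$ and adds $a_i$ to the sum $\sum_l z_la_l$.

Take the $2r$ indices $i\in I_0$ with the smallest $u_i$. As ${\bf a}\in\mathscr{W}_1$, the corresponding $a_i$ span $\mathbb{F}_2^r$ together with some basis vectors ${\bf e}_j$, $j\in J$, where $|J|<q$. So we can reach a point of $L_{\bf a}$ by flipping at most $r$ of these indices and, for some of the $j\in J$, the index from $I_j$ with the smallest $u_i$.

These flips change each $S_j$ by at most $m_j$, so its new square is at least $S_j^2/2-m_j^2$. Thus for every $t$ the left-hand side of (\ref{goal}) is at most
\begin{equation}\label{point}
|{\bf v}|^2+2rD_0+2\sum_{j\in J}D_j-\sum_{j=0}^r\frac{\varepsilon_j}{g_j}\left(\frac{S_j^2}{2}-m_j^2\right).
\end{equation}
By the inequality between the arithmetic and geometric means,
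$$
2rD_0+2\sum_{j\in J}D_j\le\sum_{j=0}^r\frac{\varepsilon_jg_j}{48}D_j^2+\frac{48r^2}{\gamma g_0}+\frac{48qr}{\gamma g}.
$$
We substitute this into (\ref{point}) and integrate over $t$. By (\ref{gap}) the integrals of $S_j^2$ cancel, and (\ref{mean}) gives the upper bound
$$
\frac N{12}+\frac{48r^2}{\gamma g_0}+\frac{48qr}{\gamma g}+\frac32\left(\frac{4\gamma r^2}{g_0}+\frac\gamma g\right).
$$
By (\ref{par}) we have $r^2\le\gamma^2N/\ell$, $g_0\ge N/2$, $g\ge N/(3r)$ and $q\le5\ell$. So every term after the first is at most $C\gamma$, which proves (\ref{goal}).$\Box$

\vskip+0.3cm
{\bf 6. Proof of Theorem 1.}
\vskip+0.3cm

Let ${\bf a}\in\mathscr{W}_1$. The continuous function $f_{L_{\bf a}}$ attains its minimum over the compact set $\mathcal{U}$ at some form $Q_{\bf a}$. Recall that $L_{\bf a}\subset\Lambda$ and $\gamma=\eta/\ell$. By the Corollary and Lemma 6, every boundary point $Q$ of $\mathcal U$ satisfies
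$$
f_{L_{\bf a}}(Q)\ge f_\Lambda(Q)\ge\mu_0+c\eta>\mu_0+C\gamma\ge f_{L_{\bf a}}(Q_2).
$$
Hence $Q_{\bf a}$ is an interior point of $\mathcal{U}$. Since $f_{L_{\bf a}}$ is invariant under scaling, the pair $(L_{\bf a},Q_{\bf a})$ is locally optimal.

By Lemma 2, an equivalence class contains at most $2\cdot N!$ of these pairs. Lemma 1 and (\ref{par}) now give
$$
T_n\ge\frac{2^{r(g_0-1)}}{4\cdot N!}\ge\exp\left(cN^{3/2}\ell^{-43/2}-N\ell\right)\ge\exp\left(\frac{n^{3/2}}{(\log n)^{22}}\right)
$$
for all large $n$.$\Box$

\vskip+0.3cm
{\bf Remark.} In the other direction, $T_n\le\exp(O(n^4\log n))$.

Indeed, take $L=\mathbb{Z}^n$. Every positive definite form lies in the closure of the $L$-type domain of some Delaunay triangulation. Such a closure contains at most one locally optimal form up to scaling (see \cite{BD} and \cite{SV1}). So it is enough to count triangulations up to equivalence.

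By \cite{HRS}, every lattice has a basis in which all facet vectors of the Voronoï cell lie in the box $[-n^2,n^2]^n$. In such a basis the triangulation is determined once we know, for all integer points ${\bf z},{\bf z}_1,\dots,{\bf z}_n$ of the box with ${\bf z}_1,\dots,{\bf z}_n$ independent, the position of ${\bf z}$ relative to the $Q$-sphere through ${\bf 0},{\bf z}_1,\dots,{\bf z}_n$. This is a list of signs of $\exp(O(n^2\log n))$ linear functions of the $n(n+1)/2$ coefficients of $Q$. The number of such lists is at most $\exp(O(n^4\log n))$.

\begin{thebibliography}{99}

\bibitem{B}
R. Bacher,\, On the number of perfect lattices, J. Théor. Nombres Bordeaux, 30:3 (2018), 917--945.

\bibitem{BD}
E. S. Barnes, T. J. Dickson,\, Extreme coverings of $n$-space by spheres, J. Austral. Math. Soc., 7 (1967), 115--127.

\bibitem{BT}
E. S. Barnes, D. W. Trenerry,\, A class of extreme lattice-coverings of $n$-space by spheres, J. Austral. Math. Soc., 14 (1972), 247--256.

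\bibitem{Bl}
M. N. Bleicher,\, Lattice coverings of $n$-space by spheres, Canad. J. Math., 14 (1962), 632--650.

\bibitem{Bo}
A. Bonami,\, Étude des coefficients de Fourier des fonctions de $L^p(G)$, Ann. Inst. Fourier, 20:2 (1970), 335--402.

\bibitem{CS}
J. H. Conway, N. J. A. Sloane,\, Sphere Packings, Lattices and Groups, 3rd ed., Springer, 1999.

\bibitem{G}
A. F. Gameckii,\, On the theory of covering Euclidean $n$-space by equal spheres, Soviet Math. Dokl., 3 (1962), 1410--1414.

\bibitem{HRS}
C. Hunkenschröder, G. Reuland, M. Schymura,\, On compact representations of Voronoi cells of lattices, Math. Program., 183 (2020), 337--358.

\bibitem{JP}
K. Joag-Dev, F. Proschan,\, Negative association of random variables with applications, Ann. Statist., 11:1 (1983), 286--295.

\bibitem{M}
N. Moshchevitin,\, On the number of perfect positive definite quadratic forms, arXiv preprint, July 2026.

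\bibitem{SV1}
A. Schürmann, F. Vallentin,\, Computational approaches to lattice packing and covering problems, Discrete Comput. Geom., 35 (2006), 73--116.

\bibitem{SV2}
A. Schürmann, F. Vallentin,\, Local covering optimality of lattices: Leech lattice versus root lattice $E_8$, Int. Math. Res. Not., 2005:32 (2005), 1937--1955.

\bibitem{V}
G. Voronoï,\, Nouvelles applications des paramètres continus à la théorie des formes quadratiques. Deuxième mémoire, J. Reine Angew. Math., 134 (1908), 198--287; 136 (1909), 67--181.

\bibitem{W}
W. P. J. van Woerden,\, An upper bound on the number of perfect quadratic forms, Adv. Math., 365 (2020), 107031.

\end{thebibliography}
\end{document}
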